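\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\Tor}{Tor}
\newcommand{\sat}{\mathrm{sat}}
\newcommand{\PP}{\mathbb P}

\begin{document}

\title[Regularities of linear sections]{The range of the regularities of all linear sections of a scheme with a given Hilbert function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a closed subscheme $X\subset\PP^n$ over an infinite field, let $X_k$ be its section by a general $\PP^k$. We determine all the sequences $(\reg X_1,\dots,\reg X_n)$ that occur for a given Hilbert function of $X$. We also show that each $\reg X_k$ ranges over an interval, and that this stays true when the depth of $X$ and the regularities or Hilbert functions of any other sections are prescribed. The same results hold for homogeneous ideals.

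The proofs rest on a characterization of the Hilbert functions of a scheme together with all its general linear sections. We give an explicit strongly stable ideal with the required regularities, and it has the largest possible Betti numbers in every characteristic.
\end{abstract}

\maketitle

\section*{Introduction}

The Castelnuovo--Mumford regularity of a projective scheme is usually studied by cutting with general hyperplanes. It is therefore natural to ask how much freedom a Hilbert function leaves to the regularity of a scheme and to the regularities of its sections.

For the scheme itself the answer is known. In reply to a question of Le Tuan Hoa, Cioffi \cite{Cioffi} proved that the regularities of the schemes, or of the ideals, with a given Hilbert function fill an interval. For ideals this had also been shown by Murai \cite{Murai}, and Murai and Hibi \cite{MH} proved the corresponding fact for the depth. Each of these theorems is about one invariant. Here we ask for the joint range of the regularities of all the sections, and whether gaps appear once part of the data is fixed.

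We work over an infinite field of any characteristic. For $X\subset\PP^n$, let $X_k$ be the section of $X$ by a general $\PP^k$, so that $X_n=X$, and let $H_{X_k}$ be its Hilbert function. Our first answer is Theorem~\ref{th:main}.
\begin{itemize}
\item[(A)] Fix the Hilbert function of $X$, and prescribe values, or intervals of values, for any of the integers $\reg X_k$, $H_{X_k}(t)$ and $\depth X$. Among the schemes that meet these requirements, each of those integers takes every value between its minimum and its maximum. Every value is attained by a reduced scheme. A single strongly stable ideal maximizes all the $\reg X_k$ and all the graded Betti numbers.
\end{itemize}
The version for ideals is Corollary~\ref{cor:algebraic}. When nothing is prescribed, (A) contains the three theorems quoted above. Our second answer identifies the range (Theorem~\ref{th:range}). From a Hilbert polynomial and integers $r_1\le\dots\le r_k$ we compute a monomial ideal $M_k$ and an integer $c_k$. Let $P_k$ be the Hilbert polynomial of the ideal of $X_k$, and let $r_0=0$.
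\begin{itemize}
\item[(B)] There is a scheme with the given Hilbert polynomial and with $\reg X_k=r_k$ for all $k$ if and only if
\[
r_k\le r_{k+1}\le r_k+c_k\quad\text{and}\quad P_{k+1}(r_{k+1}-1)\ge0\qquad(0\le k<n).
\]
For a given Hilbert function, the conditions with $k=n-1$ are replaced by a formula for $r_n$ and a growth test inside the single ideal $M_{n-1}$.
\end{itemize}
Thus (B) gives the optimal form of Gotzmann's bound \cite{Go} when the regularities of the sections are known. Two natural strengthenings of (A) are false. The partial regularities, which describe the shape of the Betti table, can have arbitrarily long gaps (Example~\ref{ex:gap}), and the $\reg X_k$ cannot always be minimized simultaneously (Example~\ref{ex:nomin}).

The minimal regularity for a given Hilbert function was found in \cite{CLMR}. Nagel \cite{Nagel} has recently obtained sharp upper bounds for the regularities of the higher local cohomology modules. Maximal Betti numbers for a given Hilbert function are due to Bigatti, Hulett and Pardue \cite{Bigatti,Hulett,Pardue}. Murai \cite{Murai} obtained them in characteristic zero under bounds on regularity and projective dimension, by means of his $d$-lexsegment ideals, which are close to the sets used by Mall \cite{Mall}.

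Our tool is a \emph{tower} of ideals, each obtained from lex-segments inside the previous one. We adapt Green's proof of the hyperplane restriction theorem \cite{Green} to towers. This gives an extension of Macaulay's theorem \cite{Ma} which characterizes the sequences $(H_{X_0},\dots,H_{X_n})$ (Theorem~\ref{th:macaulay}). The closest earlier work on this point is that of Adiprasito, Bj\"orner and Goodarzi \cite{ABG} on $h$-triangles of sequentially Cohen--Macaulay complexes. They study nested shifted multicomplexes, which are analogues of our nested ideals; see \cite{SY} for a related duality. Their growth condition compares each row with the top row only, whereas ours has to involve every intermediate section (Example~\ref{ex:growth}). We do not use their results.

Statement (A) follows from an exchange argument on Hilbert functions. Statement (B) comes from an explicit construction, given in Section~\ref{sec:explicit}. It removes monomials from an ideal before adding a variable, as is done in \cite{CLMR,MN}.

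\section{Preliminaries}\label{sec:prelim}

Let $K$ be an infinite field and $R_k=K[x_0,\dots,x_k]$. For a graded module $N$ we write $[N]_t$ for its part of degree $t$, and $h_N(t)=\dim[N]_t$. All Hilbert functions are zero in negative degrees, and $\Delta h(t)=h(t)-h(t-1)$. Inequalities between functions are meant pointwise.

Monomials, even of different degrees, are compared lexicographically with $x_0>x_1>\cdots$. That is, $x^\alpha>x^\beta$ when the first nonzero entry of $\alpha-\beta$ is positive. Let $M\subset R_k$ be a monomial ideal. A \emph{lex-segment of $M$ in degree $t$} is the set of the $a$ largest monomials of $[M]_t$, for some $a\ge0$. An ideal $L\subset M$ is \emph{lex in $M$} if each $[L]_t$ is spanned by a lex-segment of $M$. For a set $W$ of monomials, $W:x_k$ is the set of monomials $q$ with $qx_k\in W$.

A monomial ideal $M$ is \emph{strongly stable} if $qx_j\in M$ and $i<j$ imply $qx_i\in M$. Suppose that $M$ is also proper, and let $\mu_{k,t}$ be the number of monomials $q\in[M]_t$ that have last variable $x_k$ and satisfy $q/x_k\notin M$. By Eliahou and Kervaire \cite{EK},
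\begin{equation}\label{eq:EK}
\beta_{i,i+t}(M)=\sum_k\binom ki\mu_{k,t}.
\end{equation}

A \emph{scheme} is a closed subscheme $X\subsetneq\PP^n$, possibly empty. Its saturated ideal is $I(X)$. We put $H_X=h_{R_n/I(X)}$, $\reg X=\reg I(X)$ and $\depth X=\depth R_n/I(X)$. In particular $\reg\emptyset=0$. For $u=H_X$, we let $\varrho_u$ be the least degree $t\ge0$ from which $u$ agrees with its Hilbert polynomial. By Gotzmann's theorem \cite{Go}, $\reg X$ is bounded in terms of that polynomial.

A linear form $l$ is \emph{generic} if its coefficients are algebraically independent over the field in use. We extend scalars without further mention. For a subspace $V\subset[R_n]_t$, let $V|_l$ be its image in $R_n/(l)\cong R_{n-1}$, and let $V:l=\{f: lf\in V\}$. Then
\begin{equation}\label{eq:split}
\dim V=\dim(V:l)+\dim V|_l,
\end{equation}
and these numbers do not depend on the generic form chosen.

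The scheme $X_k\subset\PP^k$ is obtained by cutting $X$ with $n-k$ successive generic forms. It has the same Hilbert function as the section by a general $\PP^k$ defined over $K$. Note that $X_0=\emptyset$. A generic $l$ satisfies $I(X):l=I(X)$. Hence $I(X)|_l$ has Hilbert function $\Delta h_{I(X)}$ and the same graded Betti numbers as $I(X)$, and its saturation is $I(X_{n-1})$.

Finally we recall distractions \cite{Ha,GGR}. Choose distinct $\gamma_0,\gamma_1,\ldots\in K$. For a monomial ideal $A\subset R_{n-1}$, let $D(A)\subset R_n$ be generated by the products $\prod_i\prod_{j<\alpha_i}(x_i-\gamma_jx_n)$ with $x^\alpha\in A$. If $A$ is nonzero and proper, then $D(A)$ is the ideal of a reduced union of linear spaces, $x_n$ is a nonzerodivisor modulo $D(A)$, and setting $x_n=0$ gives back $A$. So $R_n/D(A)$ and $R_n/AR_n$ have the same Hilbert function and the same depth.

\section{Regularities and Hilbert functions of the sections}

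\begin{definition}
The \emph{table} of $X\subset\PP^n$ is $g(X)=(g_0,\dots,g_n)$, where $g_k=h_{I(X_k)}$. We denote by $P_k$ the Hilbert polynomial of $I(X_k)$, and we put $\delta_k=g_k-\Delta g_{k+1}$ for $0\le k<n$.
\end{definition}

Thus $H_{X_k}(t)=\binom{t+k}{k}-g_k(t)$ for $t\geq 0$. Moreover $P_k=\Delta^{n-k}P_n$ and $P_0=1$. The function $\delta_k$ is the Hilbert function of the module $I(X_k)/I(X_{k+1})|_l$, which has finite length.

A \emph{corner} of an array indexed by pairs $(k,t)$ is a position with nonzero entry such that all other entries at positions $(k',t')$ with $k'\ge k$ and $t'\ge t$ vanish. The entries at the corners of $(\beta_{k,k+t})$ are the extremal Betti numbers. The next lemma is a variant of results in \cite{BCP,Trung}.

\begin{lemma}\label{lem:corners}
If $X\neq\emptyset$, the arrays $(\beta_{k,k+t}(I(X)))$ and $(\delta_k(t-1))$ have the same corners, and the same entries there. In particular,
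\[
\reg X_k=\max\{t+1:\delta_j(t)\ne0\text{ for some }j<k\},
\]
where $\max\emptyset=0$, and $n-\depth X=\pd I(X)=\max\{k:\delta_k\ne0\}$.
\end{lemma}

\begin{proof}
We use induction on $n$. Put $k=n-1$, $J=I(X)|_l$, $B=I(X_k)$ and $N=B/J$. If $N=0$, the induction hypothesis applies directly. Otherwise let $e$ be the top degree of $N$. Writing $\Tor_i(-)$ for $\Tor_i^{R_k}(-,K)$, we have in degree $i+t$ the exact sequence
\[
\Tor_{i+1}(B)\to\Tor_{i+1}(N)\to\Tor_i(J)\to\Tor_i(B)\to\Tor_i(N).
\]
For $t\ge e+2$, the Koszul complex shows that both terms involving $N$ vanish. So $J$ and $B$ have the same Betti numbers in the rows $t\ge e+2$. Since $B$ is saturated, $\Tor_i(B)$ vanishes in positive degrees for $i\ge k$. Hence $\beta_{k,k+t}(J)$ is the dimension of the socle of $N$ in degree $t-1$, and for $t=e+1$ it equals $\delta_k(e)$. Also $\pd J\le k$.

The corners of $J$ are therefore $(k,e+1)$ and the corners of $B$ in the rows $t\ge e+2$. The corners of $(\delta_j(t-1))$ have the same description in terms of $\delta_0,\dots,\delta_{k-1}$. We conclude by induction if $X_k\neq\emptyset$. If $X_k=\emptyset$, then $(k,e+1)$ is the only corner of both arrays.
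\end{proof}

\begin{lemma}\label{lem:reg}
Let $m\ge0$.
\begin{itemize}
\item[(i)] $g_k(t)=P_k(t)$ for $t\ge\reg X_k$.
\item[(ii)] $\reg X_k\le m$ if and only if $g_j(m-1)\le P_j(m-1)$ for $1\le j\le k$.
\item[(iii)] If $X\ne\emptyset$ and $u=H_X$, then $\reg X=\max\{\reg X_{n-1},\varrho_u+1\}$.
\end{itemize}
\end{lemma}

\begin{proof}
Items (i) and (ii) are clear for $k=0$. If (i) holds for $k$, then
\[
g_{k+1}(t)-P_{k+1}(t)=\sum_{s>t}\delta_k(s)\qquad\text{for }t\ge\reg X_k-1,
\]
because both sides vanish for large $t$ and have the same differences. By Lemma~\ref{lem:corners}, $\reg X_{k+1}\le m$ if and only if $\reg X_k\le m$ and $\delta_k(s)=0$ for all $s\ge m$. When $\reg X_k\le m$, the display shows that the last condition is equivalent to $g_{k+1}(m-1)\le P_{k+1}(m-1)$. It is also equivalent to $g_{k+1}(t)=P_{k+1}(t)$ for all $t\ge m-1$. This proves (i) and (ii) for $k+1$, and it proves (iii), which is \cite[Lemma 2.5(ii)]{Cioffi}.
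\end{proof}

So the integers $g_k(t)$, $\reg X_k$ and $\pd I(X)$ depend only on the table. We call them the \emph{basic invariants} of the table. We write $g\vee g'$ for the entrywise maximum of two tables.

\begin{lemma}\label{lem:monotone}
Let $g,g'$ be tables of nonempty schemes with $g_n=g_n'$, and let $\iota$ be a basic invariant. If $g\le g'$, then $\iota(g)\le\iota(g')$. If $g\vee g'$ is a table, then $\iota(g\vee g')=\max\{\iota(g),\iota(g')\}$.
\end{lemma}

\begin{proof}
It suffices to see that, once $g_n$ is fixed, the condition $\iota\le m$ amounts to a set of upper bounds on entries of the table. For regularities this is Lemma~\ref{lem:reg}(ii). By Lemma~\ref{lem:corners}, $\pd I(X)\le m$ means that $g_j=\Delta g_{j+1}$ for $m<j<n$. Since $g_j\ge\Delta g_{j+1}$ always holds, descending induction on $j$ shows that this is equivalent to $g_j\le\Delta^{n-j}g_n$ for $m<j<n$.
\end{proof}

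\section{From towers of lex-segments to the main result}

In this section we first determine all tables. We then study how they are ordered and deduce the main result.

\begin{definition}
A \emph{tower} is a sequence $M=(M_0,\dots,M_n)$ of monomial ideals $M_k\subset R_k$ such that $M_0=R_0$ and $M_{k+1}=L_kR_{k+1}$, where $L_k$ is lex in $M_k$ and $M_k/L_k$ has finite length. We put $g(M)=(h_{M_0},\dots,h_{M_n})$.
\end{definition}

By induction, all the $M_k$ and $L_k$ are strongly stable. Since $M_k:x_k=M_k$, the ideal $M_k$ is saturated. Eliminating $x_{k+1}$ by a generic linear form takes $M_{k+1}$ to $L_k$, whose saturation is $M_k$. Hence \emph{the scheme defined by $M_n$ has table $g(M)$}.

If $W$ is a lex-segment of $M_k$ in degree $t$, then $W:x_k$ is a lex-segment of $M_k$ in degree $t-1$, and
\begin{equation}\label{eq:shadow}
q\in W:x_k\ \Longrightarrow\ qx_i\in W\ \text{ for all }i\le k.
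\end{equation}
For $k\geq1$, the other monomials of $W$ form the set $W\cap R_{k-1}$, which is a lex-segment of $L_{k-1}$ and hence of $M_{k-1}$. Thus $|W|=|W:x_k|+|W\cap R_{k-1}|$.

When $X=\emptyset$ and $M_k=R_k$ for all $k$, the following statement is Green's theorem.

\begin{theorem}[Restriction inside a tower]\label{th:green}
Let $X\subset\PP^n$ be a scheme and $M$ a tower with $g(X)\le g(M)$. Let $V\subset[I(X)]_t$ be a subspace, and let $W$ be the lex-segment of $M_n$ in degree $t$ with $|W|=\dim V$. Then, for a generic linear form $l$,
\[
\dim(V:l)\le|W:x_n|.
\]
Equivalently, for $n\ge1$, we have $\dim V|_l\ge|W\cap R_{n-1}|$.
\end{theorem}

\begin{proof}
The two forms are equivalent by \eqref{eq:split}. We argue by induction on $n+t$, for all ground fields at once. The cases $n=0$ and $t=0$ are trivial. Let $n,t\ge1$, and suppose that
\[
\dim(V:l)>|W:x_n|,\qquad\text{that is,}\qquad\dim V|_l<|W\cap R_{n-1}|.
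\]
Choose a second form $l'$ so that the coefficients of $l$ and $l'$ together are algebraically independent.

We have $V:l\subset[I(X)]_{t-1}$ and $h_{I(X)}\le h_{M_n}$. So some monomial of $[M_n]_{t-1}$ lies outside $W:x_n$. Let $w$ be the largest one. Then $W'=(W:x_n)\cup\{w\}$ is a lex-segment of $M_n$, and we can choose a subspace $V'\subset V:l$ of dimension $|W'|$.

Let $v$ be the smallest monomial of $W\cap R_{n-1}$. Let $U$ be the lex-segment of $M_{n-1}$ in degree $t$ with $\dim V|_{l'}$ elements. Since $\dim V|_{l'}=\dim V|_l<|W\cap R_{n-1}|$, every element of $U$ is larger than $v$.

The image $\bar l$ of $l$ modulo $l'$ is generic over the field of definition of $V|_{l'}$. The space $V|_{l'}$ lies in $I(X_{n-1})$, and $V'|_{l'}\subset V|_{l'}:\bar l$. Applying the induction hypothesis to $V'$ and to $V|_{l'}$, we get
\begin{equation}\label{eq:chain}
|W'\cap R_{n-1}|\le\dim V'|_{l'}\le\dim(V|_{l'}:\bar l)\le|U:x_{n-1}|.
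\end{equation}

For a monomial $q\in R_n$, let $q^*$ be obtained by replacing $x_n$ with $x_{n-1}$. Then $q^*\ge q$, and $q\mapsto q^*$ is weakly order preserving in each degree. We have $w^*\in L_{n-1}$ and $w^*\ge w$, so $w^*\in W'\cap R_{n-1}$. Since $wx_n\in M_n$ and $wx_n\notin W$, we have $v>wx_n$. Therefore $v=v^*\ge w^*x_{n-1}$.

Now let $q\in U:x_{n-1}$. Then $qx_{n-1}>v\ge w^*x_{n-1}$, so $q>w^*$. As $q\in M_{n-1}$ and $L_{n-1}$ is lex in $M_{n-1}$, it follows that $q\in L_{n-1}\subset M_n$. Hence $q\in W'$. We have shown that $U:x_{n-1}$ is contained in $(W'\cap R_{n-1})\setminus\{w^*\}$, which contradicts \eqref{eq:chain}.
\end{proof}

\begin{corollary}\label{cor:growth}
If $g(X)\le g(M)$ and $J\subset I(X)$ is a homogeneous ideal, then some ideal that is lex in $M_n$ has the same Hilbert function as $J$.
\end{corollary}

\begin{proof}
Let $W_t$ be the lex-segment of $M_n$ in degree $t$ with $h_J(t)$ elements. Since $[J]_{t-1}\subset[J]_t:l$, Theorem~\ref{th:green} gives $|W_{t-1}|\le|W_t:x_n|$. Both sets are lex-segments of $M_n$, so $W_{t-1}\subset W_t:x_n$. By \eqref{eq:shadow}, the $W_t$ span an ideal.
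\end{proof}

For a tower $M$ with table $g$, and for $0\le a\le g_k(t)$, put $\kappa^g_k(t,a)=|W:x_k|$, where $W$ is the lex-segment of $M_k$ in degree $t$ with $a$ elements. This number is nondecreasing in $a$, and it depends only on $g_0,\dots,g_k$.

\begin{theorem}[Hilbert functions of all the sections]\label{th:macaulay}
Every table is the table of exactly one tower. If $g=(g_0,\dots,g_k)$ is a table and $g_{k+1}$ is an integer-valued function vanishing in negative degrees, then $(g_0,\dots,g_{k+1})$ is a table if and only if $a=\Delta g_{k+1}$ satisfies
\begin{itemize}
\item[(T1)] $0\le a(t)\le g_k(t)$ for all $t$, and $a(t)=g_k(t)$ for large $t$;
\item[(T2)] $a(t-1)\le\kappa^g_k(t,a(t))$ for all $t\ge1$.
\end{itemize}
\end{theorem}

\begin{proof}
Suppose that $(M_0,\dots,M_k)$ is a tower with the table of $X_k$. Apply Corollary~\ref{cor:growth} to $I(X_{k+1})|_l\subset I(X_k)$. We obtain an ideal $L_k$, lex in $M_k$, with Hilbert function $\Delta g_{k+1}$. It has finite colength in $M_k$, and $L_kR_{k+1}$ has Hilbert function $g_{k+1}$. This proves existence, and uniqueness is clear. By \eqref{eq:shadow}, conditions (T1) and (T2) say exactly that the lex-segments of sizes $a(t)$ span an ideal of finite colength in $M_k$.
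\end{proof}

\begin{remark}
The criterion is purely numerical. For $t\geq1$ we have $\kappa^g_0(t,a)=a$. For $k\ge1$ we have $\kappa^g_k(t,a)=a-b$, where $b\ge0$ is the least integer such that
\[
\sum_{j=0}^t\min\{\Delta g_k(t-j),b_j\}\ge a,\qquad b_0=b,\quad b_{j+1}=\kappa^g_{k-1}(t-j,b_j).
\]
Indeed, the sum counts the monomials $q\in[M_k]_t$ for which $q^*$ is among the $b$ largest monomials of $[M_{k-1}]_t$. Each fibre of $q\mapsto q^*$ contains exactly one monomial not divisible by $x_k$, namely its largest one.

Together with Lemma~\ref{lem:corners}, the criterion also characterizes the positions and values of the extremal Betti numbers that are compatible with a given Hilbert function.
\end{remark}

\begin{example}\label{ex:growth}
The function $u$ with $\Delta u=(1,4,5,7,7,8,9,\dots)$ is the Hilbert function of a surface of degree one in $\PP^4$, because $\Delta u$ satisfies Macaulay's bound. The ideal $M_3=(x_0,x_1)(x_0,x_1,x_2)$ defines a curve in $\PP^3$ with Hilbert function $H=(1,4,5,6,7,8,\dots)$. We have $H\le\Delta u$, with equality in large degrees. Nevertheless no $X$ has $H_X=u$ and $H_{X_3}=H$. Indeed, $L_3$ would contain $[M_3]_2$ but not $[M_3]_3$, and $M_3$ is generated by quadrics.
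\end{example}

The next two propositions give further realizations of a table and compare Betti numbers.

\begin{proposition}\label{prop:reduced}
The table of a nonempty scheme is also the table of a reduced union of linear spaces.
\end{proposition}

\begin{proof}
Let $M$ be the tower of the table. For $1\le k\le n$ put $D_k=D(L_{k-1}R_{n-1})$, and let $X$ be defined by $D_n$. Then $D_n\subset D_k$, and $D_k/D_n$ has the Hilbert function of $M_kR_n/M_n$. The latter module is filtered by the modules $(M_j/L_j)\otimes_{R_j}R_n$ with $k\le j<n$, so its Krull dimension is at most $n-k$. Hence a generic $\PP^k$ misses the support of $D_k/D_n$, and $X_k$ is the section of the scheme defined by $D_k$.

If $D_k=R_n$, then $X_k=\emptyset$ and $M_k=R_k$. Otherwise $\depth R_n/D_k=\depth R_n/M_kR_n\ge n-k+1$. The restriction of $D_k$ to $\PP^k$ is then saturated, and its Hilbert function is $\Delta^{n-k}h_{M_kR_n}=h_{M_k}$.
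\end{proof}

\begin{proposition}\label{prop:betti}
Let $X\ne\emptyset$, and let $M$ be a tower with $g(X)\le g(M)$ and $h_{I(X)}=h_{M_n}$. Then $\beta_{i,j}(I(X))\le\beta_{i,j}(M_n)$ for all $i,j$.
\end{proposition}

\begin{proof}
Put $J_n=I(X)$ and $J_{k-1}=J_k|_l$ for a new generic form $l$ at each step. Put $N_k=M_n\cap R_k$, and let $J_{-1}=N_{-1}=0$. Then $J_k\subset I(X_k)$, and $N_k$ is lex in $M_k$. By Theorem~\ref{th:green} and descending induction, $h_{J_k}\ge h_{N_k}$ for all $k$.

The rest follows the pattern of \cite{Bigatti,CHH}. The module $J_k/lJ_k$ has the same Betti numbers over $R_{k-1}$ as $J_k$ has over $R_k$. It maps onto $J_{k-1}$, and the kernel $Q$ has Hilbert function $\Delta h_{J_k}-h_{J_{k-1}}$. The Koszul complex gives $\beta_{i,i+t}(Q)\le\binom ki h_Q(t)$. Summing over $k$, we find
\[
\beta_{i,i+t}(I(X))\le\sum_{k=0}^n\binom ki\bigl(h_{J_k}(t)-h_{J_k}(t-1)-h_{J_{k-1}}(t)\bigr).
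\]
On the right, every value of $h_{J_k}$ with $k<n$ has a nonpositive total coefficient, and $h_{J_n}=h_{N_n}$. So the sum does not decrease when each $J_k$ is replaced by $N_k$. It then equals $\beta_{i,i+t}(M_n)$, by \eqref{eq:EK}.
\end{proof}

We turn to the order on tables. We will use that
\begin{equation}\label{eq:kappa}
g\le g'\ \Longrightarrow\ \kappa_k^g(t,a)\le\kappa_k^{g'}(t,a)\qquad\text{for }0\le a\le g_k(t).
\end{equation}
To see this, let $M,M'$ be the two towers, and let $V$ be the span of a lex-segment $W$ of $M_k$. Then $W:x_k\subset V:l$ by \eqref{eq:shadow}. Now apply Theorem~\ref{th:green} to the scheme defined by $M_k$ and the tower $(M_0',\dots,M_k')$.

\begin{proposition}\label{prop:join}
If $g,g'$ are tables with $g_n=g_n'$, then $\bar g=g\vee g'$ is a table.
\end{proposition}

\begin{proof}
Assume that $(\bar g_0,\dots,\bar g_k)$ is a table, and put $\bar a=\Delta\bar g_{k+1}$. Clearly $\bar a\ge0$. Since $g$ and $g'$ agree in large degrees, $\bar a(t)=\bar g_k(t)$ for large $t$. Fix $t$. By symmetry we may assume that $\bar g_{k+1}(t)=g_{k+1}(t)$. With $a=\Delta g_{k+1}$, we then have $\bar a(t)\le a(t)$ and $\bar a(t+1)\ge a(t+1)$. Thus $\bar a(t)\le g_k(t)\le\bar g_k(t)$, which proves (T1). By \eqref{eq:kappa},
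\[
\bar a(t)\le a(t)\le\kappa_k^g(t+1,a(t+1))\le\kappa_k^{\bar g}(t+1,\bar a(t+1)),
\]
which proves (T2).
\end{proof}

\begin{proposition}[Exchange]\label{prop:step}
Let $g\le g'$ be distinct tables of nonempty schemes, with $g_n=g_n'$. There is a table $g''\ne g$ such that $g\le g''\le g'$ and $\iota(g'')\le\iota(g)+1$ for every basic invariant $\iota$.
\end{proposition}

\begin{proof}
Let $k+1$ be the least index at which $g$ and $g'$ differ, so that $1\le k+1<n$. Put $a=\Delta g_{k+1}$ and $a'=\Delta g'_{k+1}$. The partial sums of $a'-a$ are nonnegative and eventually zero. So there is a least $t_1$ with $a'(t_1)<a(t_1)$, and there is a largest $t_0<t_1$ with $a'(t_0)>a(t_0)$. The functions $a$ and $a'$ agree strictly between $t_0$ and $t_1$.

Define $g''$ by adding $1$ to $g_{k+1}(t)$ for $t_0\le t<t_1$, and leaving all other entries unchanged. Then $g\le g''\le g'$. The function $a''=\Delta g''_{k+1}$ is obtained from $a$ by adding $1$ at $t_0$ and subtracting $1$ at $t_1$.

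\emph{The array $g''$ is a table.} Each $a''(t)$ lies between $a(t)$ and $a'(t)$, so $a''$ satisfies (T1). If $t_0<t\le t_1$, then $a''(t-1)\le a'(t-1)$ and $a''(t)\ge a'(t)$. For every other $t$ we have $a''(t-1)\le a(t-1)$ and $a''(t)\ge a(t)$. So $a''$ inherits (T2) from $a'$ or from $a$. At the higher indices, (T1) and (T2) persist by \eqref{eq:kappa}.

\emph{The invariants grow by at most one.} This is clear for the entries. Only $\delta_k$ and $\delta_{k+1}$ change, and for $g$ we have $\delta_k(t_0)\ge a'(t_0)-a(t_0)>0$. By Lemma~\ref{lem:corners}, the projective dimension grows by at most one.

Let $X$ have table $g$ and tower $M$, and put $m=\reg X_{k+1}$. By Lemma~\ref{lem:corners}, $a(t)=g_k(t)$ for $t\ge m$. In particular $t_0<m$. We claim that $t_1\le m$. Otherwise $t_0<m\le t_1-1$, and so
\[
a'(t_1-1)=a(t_1-1)=g_k(t_1-1).
\]
The ideal that is lex in $M_k$ with Hilbert function $a'$ would then contain $[M_k]_{t_1-1}$. Since $M_k$ is generated in degrees at most $\reg X_k\le m$, it would also contain $[M_k]_{t_1}$. This contradicts $a'(t_1)<a(t_1)$, and the claim follows.

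Hence $g''$ and $g$ agree in all degrees $t\ge m$. For $j\ge k+1$ we have $\reg X_j\ge m$, and Lemma~\ref{lem:reg}(ii), applied with the bound $\reg X_j+1$, shows that the $j$-th regularity grows by at most one. For $j\le k$ it does not change.
\end{proof}

\begin{theorem}[Main result]\label{th:main}
Let $u$ be the Hilbert function of a nonempty scheme in $\PP^n$. For each of the invariants
\[
\reg X_k,\qquad H_{X_k}(t),\qquad\depth X\qquad(0\le k\le n,\ t\ge0)
\]
choose an interval of integers, which may be a single value or all of $\mathbb Z$. Let $\mathcal F$ be the class of schemes with Hilbert function $u$ whose invariants lie in the chosen intervals, and assume that $\mathcal F\neq\emptyset$.
\begin{itemize}
\item[(i)] The values of each of these invariants on $\mathcal F$ form an interval.
\item[(ii)] Each value is attained in $\mathcal F$ by a scheme with strongly stable ideal, and also by a reduced union of linear spaces.
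\item[(iii)] There is $Y\in\mathcal F$ with strongly stable ideal such that, for all $X\in\mathcal F$ and all $i,j,k$,
\[
\reg X_k\le\reg Y_k,\qquad H_{X_k}\ge H_{Y_k},\qquad\beta_{i,j}(I(X))\le\beta_{i,j}(I(Y)).
\]
\end{itemize}
\end{theorem}

\begin{proof}
Up to sign and an additive constant, these are the basic invariants. So membership in $\mathcal F$ depends only on the table, and (ii) follows from Theorem~\ref{th:macaulay} and Proposition~\ref{prop:reduced}.

By Gotzmann's theorem and Lemma~\ref{lem:reg}(i), the schemes with Hilbert function $u$ have only finitely many tables. By Proposition~\ref{prop:join} and Lemma~\ref{lem:monotone}, the tables of members of $\mathcal F$ are closed under $\vee$. So there is a largest one, $\hat g$. Its tower defines a scheme $Y\in\mathcal F$, which satisfies (iii) by Lemma~\ref{lem:monotone} and Proposition~\ref{prop:betti}.

Let $X\in\mathcal F$. Repeated use of Proposition~\ref{prop:step} gives an increasing chain of tables from $g(X)$ to $\hat g$. Along it, each basic invariant grows by $0$ or $1$ at each step. Both ends satisfy the conditions that define $\mathcal F$, so every term does. Hence each basic invariant $\iota$ takes on $\mathcal F$ all the values from $\iota(g(X))$ to its maximum $\iota(\hat g)$. This proves (i).
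\end{proof}

\begin{corollary}[Algebraic case]\label{cor:algebraic}
Consider the nonzero proper homogeneous ideals $I\subset R_n$ with a given Hilbert function, and let $X$ be the scheme defined by $I^{\sat}$. Prescribe intervals for the invariants $\reg I$, $\depth R_n/I$, $\reg X_k$ and $H_{X_k}(t)$. If some ideal meets these conditions, then the values of each invariant on such ideals form an interval. Every value is attained by a strongly stable ideal, and one strongly stable ideal maximizes all the regularities and all the graded Betti numbers.
\end{corollary}

\begin{proof}
The ideal $IR_{n+1}$ is saturated and has the same Betti numbers as $I$. It defines a nonempty scheme in $\PP^{n+1}$ of depth $\depth R_n/I+1$, whose generic hyperplane section is $X$. Conversely, every table in $\PP^{n+1}$ comes in this way from the ideal $L_n$ of its tower. Now apply Theorem~\ref{th:main}.
\end{proof}

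Let $a_i$ be the top degree of the $i$-th local cohomology module of $R_n/I$. The partial regularities $\max_{i\le j}(a_i+i)$ of \cite{Trung} record the positions of the extremal Betti numbers. They cannot be added to the list of invariants without gaps, even for $j=0$.

\begin{example}\label{ex:gap}
Let $d\ge7$. Let $I\subset K[x,y,z]$ have quotient with Hilbert function $f$, where $f(0)=1$, $f(1)=3$, $f(2)=6$ and $f(t)=\min\{t+3,d\}$ for $t\ge3$. Then $I^{\sat}$ defines a zero-dimensional scheme $X$ of degree $d$ with $H_X(3)\le6<d$. By Macaulay's theorem, the nonzero values of $\Delta H_X$ are
\[
(1,2,2,1,\dots,1),\qquad(1,2,1,\dots,1)\qquad\text{or}\qquad(1,1,\dots,1).
\]
Comparing $H_X$ with $f$, we find that the top degree $a_0$ of $I^{\sat}/I$ is $2$, $d-3$ or $d-2$, respectively. All three cases occur: the lex-segments of the required sizes span an ideal inside each of $(x^2,xy^2,y^{d-2})$, $(x^2,xy,y^{d-1})$ and $(x,y^d)$. So the range of $a_0$ is exactly $\{2,d-3,d-2\}$.
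\end{example}

For $j\ge2$, the numbers $\max_{i\ge j}(a_i+i)$ bounded in \cite{Nagel} are not determined by the table. We leave open whether their ranges can have gaps.

\section{Explicit construction of a scheme with given Hilbert function and regularities of the sections}\label{sec:explicit}

We now decide which sequences of regularities occur, by building one tower for each candidate. Let $p$ be the Hilbert polynomial of a scheme in $\PP^n$. It determines $P_n(t)=\binom{t+n}n-p(t)$ and $P_k=\Delta^{n-k}P_n$. Fix integers $0=r_0\le r_1\le\dots\le r_n$.

\begin{construction}\label{con:greedy}
Start with $M_0=R_0$. Suppose that a tower $(M_0,\dots,M_k)$ has been built, that $M_k$ has Hilbert polynomial $P_k$, and that $\reg M_k\le r_k$. Put
\[
c_k=\sum_{t<r_k}h_{M_k}(t)-P_{k+1}(r_k-1).
\]
This integer depends only on $p$ and $r_1,\dots,r_k$. By Lemma~\ref{lem:reg}(i),
\begin{equation}\label{eq:count}
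\sum_{t\le s}h_{M_k}(t)=P_{k+1}(s)+c_k\qquad\text{for }s\ge r_k-1.
\end{equation}
If $c_k<0$ or $P_{k+1}(r_{k+1}-1)<0$, the construction \emph{fails}. Otherwise, by \eqref{eq:count}, $M_k$ has at least $c_k$ monomials of degree less than $r_{k+1}$. Let $E_k$ consist of the $c_k$ lexicographically smallest among them. Let $L_k$ be the span of all other monomials of $M_k$, and put $M_{k+1}=L_kR_{k+1}$.
\end{construction}

A proper divisor of a monomial is smaller and has lower degree. So $L_k$ is an ideal, and it is clearly lex in $M_k$. By \eqref{eq:count}, $M_{k+1}$ has Hilbert polynomial $P_{k+1}$. By Lemma~\ref{lem:corners},
\begin{equation}\label{eq:regM}
\reg M_{k+1}=\max\bigl(\{\reg M_k\}\cup\{1+\deg q:q\in E_k\}\bigr)\le r_{k+1},
\end{equation}
so the process can continue.

\begin{proposition}\label{prop:greedy}
If $X$ has Hilbert polynomial $p$ and $\reg X_k\le r_k$ for all $k$, then the construction does not fail, and $g(X)\le g(M)$.
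\end{proposition}

\begin{proof}
Let $g=g(X)$. Assume that $M_0,\dots,M_k$ have been built and that $g_j\le h_{M_j}$ for $j\le k$. Corollary~\ref{cor:growth}, applied to $I(X_{k+1})|_l\subset I(X_k)$, gives an ideal $L'$ that is lex in $M_k$ and has Hilbert function $\Delta g_{k+1}$. Let $E'$ be the set of monomials of $M_k$ outside $L'$. For $t\ge r_{k+1}$, Lemmas~\ref{lem:corners} and~\ref{lem:reg} give
\[
\Delta g_{k+1}(t)=g_k(t)=P_k(t)=h_{M_k}(t).
\]
So all elements of $E'$ have degree less than $r_{k+1}$. By \eqref{eq:count} we get $|E'|=c_k$, and the step does not fail.

Let $q\in E_k\setminus E'$ and $q'\in E'\setminus E_k$. Then $q'>q$ by the choice of $E_k$. Suppose that $e=\deg q'-\deg q\ge0$. Then $q'\ge qx_k^e$, and $qx_k^e\in L'$. This forces $q'\in L'$, a contradiction. Hence $\deg q'<\deg q$.

Since $|E'|=|E_k|$, it follows that for every $t$ the set $E'$ has at least as many elements of degree at most $t$ as $E_k$ has. This is the inequality $g_{k+1}(t)\le h_{M_{k+1}}(t)$.
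\end{proof}

Consider the conditions
\begin{equation*}
r_{k+1}\le r_k+c_k\qquad\text{and}\qquad P_{k+1}(r_{k+1}-1)\ge0.\tag{$C_k$}
\end{equation*}
They are to be tested in order. If $(C_0),\dots,(C_{k-1})$ hold, the construction reaches $M_k$, so that $c_k$ is defined.

\begin{theorem}[The range]\label{th:range}
Let $0=r_0\le r_1\le\dots\le r_n$.
\begin{itemize}
\item[(i)] There is a scheme $X\subset\PP^n$ with Hilbert polynomial $p$ and $\reg X_k=r_k$ for all $k$ if and only if $(C_0),\dots,(C_{n-1})$ hold. In that case $M_n$ defines such a scheme.
\item[(ii)] Let $u$ be the Hilbert function of a nonempty scheme with Hilbert polynomial $p$, and put $a(t)=\binom{t+n-1}{n-1}-\Delta u(t)$ for $t\geq0$. There is a scheme $X$ with $H_X=u$ and $\reg X_k=r_k$ for all $k$ if and only if
\begin{itemize}
\item[(a)] $(C_0),\dots,(C_{n-2})$ hold;
\item[(b)] $r_n=\max\{r_{n-1},\varrho_u+1\}$;
\item[(c)] the lex-segments of $M_{n-1}$ of sizes $a(t)$ exist and span an ideal $L$.
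\end{itemize}
In that case $LR_n$ defines such a scheme, and it has the largest graded Betti numbers among the ideals of all such schemes.
\end{itemize}
\end{theorem}

\begin{proof}
Suppose that the construction reaches $M_{k+1}$, that $\reg M_k=r_k$, and that the smallest monomial $w$ of $M_k$ has degree $r_k$. The last two assumptions hold for $k=0$, with $w=1$. The smallest monomials of $M_k$ are then $w<wx_k<wx_k^2<\cdots$. Put $d=r_{k+1}-r_k$.

If $d\le c_k$, then $E_k$ contains $wx_k^j$ for $0\le j<d$, and does not contain $wx_k^d$. By \eqref{eq:regM}, $\reg M_{k+1}=r_{k+1}$. Moreover the smallest monomial of $M_{k+1}$ is $wx_k^d$, which has degree $r_{k+1}$. If instead $d>c_k$, then $E_k=\{wx_k^j:0\le j<c_k\}$ and $\reg M_{k+1}=r_k+c_k<r_{k+1}$.

By induction, $(C_0),\dots,(C_{n-1})$ hold if and only if the construction does not fail and $\reg M_k=r_k$ for all $k$. This shows that the conditions in (i) are sufficient. Conversely, let $X$ be as in (i). By Proposition~\ref{prop:greedy}, the construction does not fail and $g(X)\le g(M)$. Lemma~\ref{lem:reg}(ii) then gives $r_k=\reg X_k\le\reg M_k\le r_k$. This proves (i).

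Let $X$ be as in (ii). Condition (a) follows from (i) applied to $X_{n-1}$, and (b) is Lemma~\ref{lem:reg}(iii). Condition (c) follows from Proposition~\ref{prop:greedy} applied to $X_{n-1}$, together with Corollary~\ref{cor:growth} applied to $I(X)|_l$. The bound on Betti numbers is Proposition~\ref{prop:betti}.

Conversely, assume (a), (b) and (c). The ideals $L$ and $M_{n-1}$ have the same Hilbert polynomial, so $(M_0,\dots,M_{n-1},LR_n)$ is a tower. Its scheme has Hilbert function $u$, and it has the required regularities by (i) and Lemma~\ref{lem:reg}(iii).
\end{proof}

Every scheme in Theorem~\ref{th:range} that is nonempty can be replaced by a reduced one, by Proposition~\ref{prop:reduced}. In the examples we write $x,y,z$ for $x_0,x_1,x_2$.

\begin{example}
Let $u=(1,5,15,28,\dots)$ be the Hilbert function of the Veronese surface in $\PP^4$, with $p(t)=2t^2+3t+1$ and $\varrho_u=2$. It is shown in \cite{Cioffi} that $\reg X$ ranges from $3$ to $7$. Here $r_1=0$ and $c_1=4$, and $(C_1)$ gives $r_2\in\{3,4\}$. For $r_2=3$ we get $M_2=(x^2,xy,y^3)$ and $c_2=1$. For $r_2=4$ we get $M_2=(x,y^4)$ and $c_2=3$. The six candidates are:
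\[
\begin{array}{c|l}
(r_2,r_3)&M_3\\\hline
(3,3)&(x^2,xy^2,xyz,y^3)\\
(3,4)&(x^2,xy,y^4,y^3z)\\
(4,4)&(x^2,xy,xz^3,y^4)\\
(4,5)&(x^2,xy,xz^2,y^5,y^4z)\\
(4,6)&(x,y^6,y^5z,y^4z^2)\\
(4,7)&(x,y^5,y^4z^3)
\end{array}
\]
In each case the lex-segments of sizes $a=(0,0,0,7,18,35,59,\dots)$ span an ideal, and $r_4=r_3$. So this list is the whole range. In particular, if $\reg X\ge5$, the general plane section of $X$ has regularity $4$ and therefore lies on a line.
\end{example}

\begin{example}\label{ex:nomin}
Let $n=4$ and $p(t)=(3t^2+13t)/2-8$. Then $r_1=0$ and $r_2\in\{2,3\}$. The construction gives:
\[
\begin{array}{c|l|r}
(r_2,r_3)&M_3&c_3\\\hline
(3,5)&(x^2,xy,xz^2,y^5,y^4z,y^3z^2)&0\\
(2,6)&(x^2,xy,y^3,y^2z^4)&1\\
(2,5)&(x^2,xy,y^4,y^3z,y^2z^3)&-1
\end{array}
\]
So both $(3,5,5)$ and $(2,6,6)$ occur as $(r_2,r_3,r_4)$. By Proposition~\ref{prop:greedy}, no scheme with Hilbert polynomial $p$ has $\reg X_2\le2$ and $\reg X_3\le5$. Truncating the ideals of the two schemes in degree $6$ gives two ideals with the same Hilbert function. Hence Theorem~\ref{th:main}(iii) and Corollary~\ref{cor:algebraic} have no counterpart for simultaneous minima.
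\end{example}

\end{document}
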